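\documentclass{article}

\usepackage{latexsym}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PCSF}{{\sf PCSF}}
\newcommand{\CRSF}{{\sf CRSF}}
\newcommand{\PAR}{{\sf PAR}}
\newcommand{\HF}{\mathbb{HF}}
\newcommand{\TC}{{\rm TC}}
\newcommand{\BIT}{{\rm BIT}}
\newcommand{\rank}{{\rm rank}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\pf}{\noindent\textit{Proof}.\hspace{2mm}}
\newcommand{\eop}{\hspace*{\fill} $\Box$\par\medskip}

\begin{document}

\title{Predicatively computable set functions and parallel time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine Arai's predicatively computable set functions on hereditarily finite sets.
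They are exactly the functions computable in parallel time polynomial in the rank,
with polynomially many processors and with output of polynomial rank.
We also show that the class is not closed under separation with normal parameters.
\end{abstract}

\section{Introduction}

Arai \cite{Arai} carried the safe recursion of Bellantoni and Cook \cite{BC} over to sets, and obtained the class \PCSF{} of \textit{predicatively computable set functions}.
A function $f(\vec{x}/\vec{a})$ in the class has \textit{normal} arguments $\vec{x}$, on which recursion is allowed, and \textit{safe} arguments $\vec{a}$.
His main theorem says that on the set $\HF$ of hereditarily finite sets, given by directed acyclic graphs, every such function is polynomial time computable.
He asked whether the converse holds.
He also asked whether \PCSF{} is closed under separation with normal parameters, and expected that it is not.

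An $\in$-recursion treats all sets of the same rank at once.
So it is a parallel computation whose time is governed by the rank, and the converse fails because of the lower bounds for parity.
This much is essentially contained in the circuit model of Beckmann, Buss, Friedman, M\"uller and Thapen \cite{circuits}.
The question is then whether parallel time is the \textit{only} restriction.
We show that it is.
A function on $\HF$ is the restriction of some $f(\vec{x}/-)\in\PCSF$ iff a parallel random access machine computes it on graphs with $n$ nodes and height $r$ in time $r^{O(1)}$, with $n^{O(1)}$ processors and with output of height $r^{O(1)}$, cf.\ Theorem \ref{th:main}.
No relation between $n$ and $r$ is assumed.

The difficulty is that a machine can calculate with the addresses of nodes, while a set comes without addresses.
It is not hard to order a transitive set of size $n$, and then to number it by repeated doubling.
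But doubling takes an unbounded power of the time allowed, since the rank may be as small as $\log^{*}n$.
Indeed a numbering without gaps is impossible, as it would compute parity.
We construct a numbering with gaps, together with arithmetic on the numbers, by \textit{one} first-order step for each rank, cf.\ Theorem \ref{th:numbering}.
To this end the elements of the next rank are used as a weak source of random bits, and the numbers are extracted from them.

In section \ref{sec:classes} we recall the classes and the earlier results.
The numbering is constructed in section \ref{sec:arith}, and the characterization is proved in section \ref{sec:HF}.
In section \ref{sec:sep} Arai's second question is answered as he expected, cf.\ Theorem \ref{th:sep}.

\section{Predicatively computable and Cobham recursive set functions}\label{sec:classes}

The class $\PCSF^{-}$ consists of functions of safe arguments only.
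It is generated from projections, $\emptyset$, $\{a,b\}$, $\cup a$ and the conditional ($a$ if $c\in d$, and $b$ otherwise) by composition and
\begin{description}
\item[(Safe Separation)] $f(-/\vec{a},c)=\{b\in c: h(-/\vec{a},b)\neq\emptyset\}$.
\end{description}
\PCSF{} is the closure of $\PCSF^{-}$ and all projections under
\begin{description}
\item[(Safe Composition)] $f(\vec{x}/\vec{a})=h(\vec{r}(\vec{x}/-)/\vec{t}(\vec{x}/\vec{a}))$,
\item[(Predicative Set Recursion)] $f(x,\vec{y}/\vec{a})=h(x,\vec{y}/\vec{a},\{f(z,\vec{y}/\vec{a}):z\in x\})$.
\end{description}
The class $\PCSF^{+}$ of \cite{CRSF} is closed in addition under
\begin{description}
\item[(Normal Separation)] $f(\vec{x}/\vec{a},c)=\{b\in c: h(\vec{x}/\vec{a},b)\neq\emptyset\}$.
\end{description}
The following is known.
\begin{enumerate}
\item
On binary strings the functions $f(\vec{x}/-)\in\PCSF$ are the polynomial time functions.
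On $\HF$ they are polynomial time computable \cite[Lemma 4.1, Theorem 5.7, Corollary 5.8]{Arai}.
\item
The functions $f(\vec{x}/-)\in\PCSF^{+}$ are the \textit{Cobham recursive set functions}, \CRSF{} \cite{CRSF}.
\item
\CRSF{} consists of the functions computed by a class of uniform infinitary Boolean circuits \cite{circuits}.
The uniformity there is set-theoretic: the gates are indexed by sets obtained from a set bounding the input.
Thus these circuits do not come with numerical addresses.
\item
With a stronger recursion, Sazonov's bounded set theory captures all of polynomial time on $\HF$ \cite{Sazonov}.
\end{enumerate}

We write $b'c$ for the value of a function $b$ at $c$.
The first three items below are from \cite[Propositions 3.1, 3.2, Corollary 5.2]{Arai}.

\begin{proposition}\label{prp:basic}
\begin{enumerate}
\item\label{basic1}
A relation has its characteristic function in $\PCSF^{-}$ iff it is $\Delta_{0}$.
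For $h\in\PCSF^{-}$ the relation $h(-/\vec{a})\neq\emptyset$ is $\Delta_{0}$.
\item\label{basic2}
$b'c$ with safe arguments, and $\TC(x)$, $\rank(x)$, $x\times y$ with normal arguments, are in \PCSF.
\item\label{basic3}
\PCSF{} is closed under definition by cases, under forming $\{h(z,\vec{y}/\vec{a}):z\in x,\,R(z,\vec{y}/\vec{a})\}$ for normal $x$, and under the recursion
$f(x,\vec{y}/\vec{a})=h(x,\vec{y}/\vec{a},f\!\upharpoonright\! x)$, where $f\!\upharpoonright\! x=\{\langle z,f(z,\vec{y}/\vec{a})\rangle:z\in x\}$.
\item\label{basic4}
For $g(\vec{x}/a)\in\PCSF$ and a constant $c\geq1$ there is $I_{c}(y,\vec{x}/a)\in\PCSF$ which, for $y\in\omega$, applies $g(\vec{x}/\cdot)$ to $a$ exactly $y^{c}$ times.
\end{enumerate}
\end{proposition}
\pf
For item \ref{basic4} let $I_{1}(y,\vec{x}/a)$ be $a$ if $y=0$, and $g(\vec{x}/(I_{1}\!\upharpoonright\! y)'(\cup y))$ otherwise.
Obtain $I_{c+1}$ by iterating $I_{c}(y,\vec{x}/\cdot)$ $y$ times in the same way.
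\eop

\section{Arithmetic on transitive sets}\label{sec:arith}

Let $[n]=\{0,\ldots,n-1\}$, and let $|X|$ be the cardinality of $X$.
Logarithms are binary, and $\BIT(j,x)$ says that the $j$th binary digit of $x$ is $1$.

\begin{definition}
{\rm A} numbering {\rm of a finite set $U$ consists of a set $Z\subset U$, two relations which make $Z$ a copy of $([2^{z}],<,\BIT)$ for some $z$, and an injection $\iota:U\to Z^{8}$.}
\end{definition}

\begin{theorem}\label{th:numbering}
There are first-order formulas with the following property.
Let $U$ be a non-empty finite transitive set with a numbering, and let $U\subset U'\subset\mathcal{P}(U)$.
Then in $(U',\in,U)$, expanded by the numbering of $U$, the formulas define a numbering of $U'$.
\end{theorem}

Let us fix some conventions.
We work in a class of finite linearly ordered structures.
\textit{Definable} means first-order definable by formulas independent of the structure, objects being coded by tuples of a fixed length.
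We say that \textit{$\ell$ bits are given} if the structures have a definable copy of $([2^{\ell}],<,\BIT)$.
Then addition and multiplication are definable \cite{ImmBook}, and using tuples we can quantify over numbers of $O(\ell)$ bits.
Constants in $O(\cdot)$ do not depend on the structure, and $\ell$ is assumed to exceed a suitable constant.

Subsets of $[n]$ are identified with strings of length $n$, and are ordered lexicographically.
A \textit{definable family} is the set $F\subset\mathcal{P}([n])$ of sections of a definable relation between tuples and numbers below $n$, where $n=2^{k}$ and $k=O(\ell)$.
A family $G$ \textit{covers} $K$ if $\{g\cap[K]:g\in G\}=\mathcal{P}([K])$.
A quantity $\kappa$ depending on the structure is \textit{available} if some definable family covers some $K\geq\kappa$.
We use three observations freely.
\begin{enumerate}
\item
A non-empty $G$ covers $K$ iff $\{g\cap[K]:g\in G\}$ is closed under changing one bit.
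So the largest $K$ covered by a definable family is definable.
The least tuples representing the strings of length $K$ form a copy of $([2^{K}],<,\BIT)$, and we may continue with $K$ bits given.
Old numbers are identified with new ones through their binary expansions.
\item
$\ell$ is available, and by concatenation so is a sum of two available quantities.
Hence constant factors do not matter.
\item
Parameters do not matter.
If a family covers $K$ for one value of its parameters, so does the union of the families over all values.
\end{enumerate}

\begin{lemma}\label{lem:key}
Let $\ell$ bits be given, and let $F$ be a definable family.
\begin{enumerate}
\item\label{key1} $\log|F|$ is available.
\item\label{key2} If $\log|F|\leq\ell$, there is a definable injection from $F$ into the strings of some length $\ell^{O(1)}$.
\end{enumerate}
\end{lemma}

We first collect some standard tools, and derive Theorem \ref{th:numbering} from Lemma \ref{lem:key}.
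The lemma is proved in subsections \ref{subsec:extract}--\ref{subsec:end}.

\begin{description}
\item[(Short strings)]
Call a string \textit{short} if its length is $\ell^{O(1)}$.
A logspace function applied to definable short strings gives definable strings.
This is Nepomnja\v{s}\v{c}i\u{\i}'s argument \cite{Nep}: a configuration has $O(\log\ell)$ bits, so one number codes $\sqrt{\ell}$ configurations, and a bounded number of nested guesses checks a run of length $\ell^{O(1)}$.
Division and Chinese remaindering are in logspace \cite{HAB}.

\item[(Hashing)]
For $k\geq5$ let $a\in\{0,1\}^{4k}$ code a binary $(k+3)\times k$ Toeplitz matrix $T$ and a vector $b$.
For random $a$ the values $Tp+b$, $p\in[n]$, are uniform and pairwise independent.
For $i\leq k+3$ let $A_{i}(a)$ be the set of $p\in[n]$ for which the first $i$ bits of $Tp+b$ vanish.
Thus $A_{0}(a)=[n]$.
By the second moment inequality
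\begin{equation}\label{eq:hit}
\Pr_{a}[A_{i}(a)\cap E=\emptyset]\leq 1/(1+2^{-i}|E|)\qquad(E\subset[n]).
\end{equation}

\item[(Walks)]
Let a string $\tau$ of $4k+O(h)$ bits code a walk $a_{1},\ldots,a_{h}$ in the Gabber--Galil expander on $\{0,1\}^{4k}$ \cite{GG}.
For random $\tau$ each $a_{j}$ is uniform, and a set of density at least $1/2$ is avoided with probability at most $2^{-h/\gamma}$, where $\gamma$ is an absolute positive integer \cite{AKS}.
The walk is computable in logspace \cite{GV}: it is given by products of $3\times3$ integer matrices with bounded entries, which can be computed modulo small primes.
Put $B_{i}(\tau)=\bigcup_{j}A_{i}(a_{j})$.
Then by (\ref{eq:hit})
\begin{equation}\label{eq:walk}
\Pr_{\tau}[p\in B_{i}(\tau)]\leq h2^{-i},\qquad
\Pr_{\tau}[B_{i}(\tau)\cap E=\emptyset]\leq2^{-h/\gamma}\ \mbox{ if }|E|\geq2^{i}.
\end{equation}

\item[(Tables)]
Let $k\leq R=2^{O(\ell)}$.
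Call $E\subset[n]$ \textit{$R$-sparse} if its elements are pairwise incongruent modulo some positive $\pi\leq R^{6}$.
The \textit{table} of $E$ lists the least such $\pi$, and for each residue the element of $E$ having it, or a blank.
It is a string of length $R^{O(1)}$, is definable from $E$, and determines $E$.
Every $E$ with $|E|\leq R$ is $R$-sparse, since the product of its differences has fewer than $R^{3}$ prime factors, while there are at least $R^{3}$ primes below $R^{6}$.
\end{description}

\noindent
\textit{Proof} of Theorem \ref{th:numbering} from Lemma \ref{lem:key}.\hspace{2mm}
The numbering of $U$ gives $z$ bits.
Through $\iota$ the members of $U'$ form a definable family of distinct subsets of $[2^{8z}]$.
In particular $U'$ is definably ordered.
Let $M=|U'|$.
If $M$ is below a fixed constant, a numbering with $2^{\lfloor\log M\rfloor}$ numbers is defined from the order by listing cases.
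Otherwise $z$ is large, because $M\leq2^{2^{8z}}$.

By Lemma \ref{lem:key} we get $\ell\geq\log M$ bits, and then distinct names of length $\ell^{O(1)}$ for the members of $U'$.
Here $\ell=O(\log M)$, since numbers are tuples from $U'$.
Read the names as integers.
The product of their differences has at most $M^{2}(\log M)^{O(1)}$ prime factors.
So the least prime $\pi$ modulo which the names are distinct satisfies $M\leq\pi\leq M^{3}$.
It is definable, and so are the residues.

Let $z'=\lfloor(\log\pi)/7\rfloor$.
Then $2^{2z'}<M$ and $\pi\leq2^{8z'}$.
Map each residue $p$ to the first $z'$ bits of $Tp+b$.
As in (\ref{eq:hit}), a given value is missed with probability less than $2^{z'}/M$.
Hence some $(T,b)$ maps $U'$ onto $[2^{z'}]$.
Take the least such pair, and let $Z'$ consist of the least preimages of the numbers in $[2^{z'}]$.
Let $\iota'$ write the residue of an element with eight digits in base $2^{z'}$.
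\eop

\subsection{Extracting bits}\label{subsec:extract}

We use the designs of Nisan and Wigderson \cite{NW}.
A \textit{$(K,u,q,o)$-design} is a list of words $f_{0},\ldots,f_{K-1}\in[q]^{u}$, any two of which agree in at most $o$ places.
For $y:[u]\times[q]\to\{0,1\}$ put
\[
y_{j}=(y(x,f_{j}(x)))_{x<u}\in\{0,1\}^{u}.
\]
For $j\neq i$ the strings $y_{i}$ and $y_{j}$ read at most $o$ common bits of $y$.
If $q\geq u$ is prime, cut the binary expansion of $j$ into blocks of $\lfloor\log q\rfloor$ bits, and let $f_{j}$ be the polynomial modulo $q$ with these coefficients.
This \textit{polynomial design} has $o\leq\log K/\lfloor\log q\rfloor$, and $f_{j}$ is computable from $j$ in logspace.

The \textit{correlation} of two Boolean functions is the probability that they agree minus the probability that they differ.
The next proposition is Trevisan's argument \cite{Trevisan} in the form we need.

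\begin{proposition}\label{prp:trevisan}
Fix a $(K,u,q,o)$-design.
Let $\mathcal{G}$ be a set of Boolean functions on $\{0,1\}^{u}$ with pairwise correlations at most $1/(2K^{2})$, and let $\log|\mathcal{G}|>6K2^{o}$.
Then every string of length $K$ is the bitwise sum of two strings of the form $(g(y_{j}))_{j<K}$ with $g\in\mathcal{G}$.
\end{proposition}
\pf
It suffices to show that the set $Q$ of strings of this form has more than $2^{K-1}$ members.
Suppose not, and let $g\in\mathcal{G}$.
For random $y$ replace the bits $g(y_{j})$ by random bits $b_{j}$ one at a time, starting from the last.
The probability of lying in $Q$ drops from $1$ to at most $1/2$, so it drops by at least $1/(2K)$ at some place $i$.
Guess that $g(y_{i})$ is $b_{i}$ if $(g(y_{0}),\ldots,g(y_{i-1}),b_{i},\ldots,b_{K-1})\in Q$, and $1-b_{i}$ otherwise.
The guess is right with probability at least $1/2+1/(2K)$.
Fix the $b_{j}$, and the bits of $y$ not read by $y_{i}$, so that this remains true.

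The guess is now a function of $y_{i}$ having correlation at least $1/K$ with $g$.
It is determined by $i$, the $b_{j}$, and fewer than $K$ truth tables of $2^{o}$ bits.
So at most $K2^{K+K2^{o}}$ functions arise.
If one of them has correlation at least $1/K$ with $m$ members of $\mathcal{G}$, the Cauchy--Schwarz inequality gives $(m/K)^{2}\leq m+m^{2}/(2K^{2})$, that is, $m\leq2K^{2}$.
Hence $|\mathcal{G}|\leq2K^{3}2^{K+K2^{o}}\leq2^{6K2^{o}}$, a contradiction.
\eop

\begin{lemma}\label{lem:short}
If $F$ is a definable family of short strings, then $\log|F|$ is available.
\end{lemma}
\pf
Let the strings have length $n=\ell^{O(1)}$, and let $v$ be least with $2^{v}\geq2n^{3}$.
For $x<2^{v}$ let $\pi_{x}<2^{2v}$ be the $(x+1)$st prime.
For $s\in F$ and $b\in\{0,1\}^{2v}$ let $g_{s}(x,b)$ be the inner product modulo $2$ of $b$ and the binary expansion of $s\bmod\pi_{x}$.
For $s\neq t$ the correlation of $g_{s}$ and $g_{t}$ is the fraction of the $\pi_{x}$ dividing $s-t$, which is at most $1/(2n^{2})$.

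Use the polynomial design with $u=3v$, $K\leq n$, and a prime $q$ between $\sqrt{\ell}$ and $2\sqrt{\ell}$.
Then $o=O(1)$, and $y$ has $O(\ell)$ bits.
The sums in Proposition \ref{prp:trevisan} form a definable family by {\bf (Short strings)}.
It covers $K$ whenever $6K2^{o}<\log|F|$.
\eop

Long strings are harder, because their parities are not definable.
We treat first the case when their positions have very few bits in comparison with $\ell$.
The encoding by disjunctions below is similar to the dimension reduction in \cite{KOR}.

\begin{lemma}\label{lem:jump}
If $F\subset\mathcal{P}([2^{k}])$ is a definable family and $k^{4}=O(\ell)$, then $(\log|F|)^{1/4}$ is available.
\end{lemma}
\pf
We may assume $k\geq5$ and $\log|F|>\ell^{4}$.
Let $N_{i}$ be the maximum over $t\in F$ of $|\{s\in F:|s\sd t|<2^{i}\}|$.
Since $N_{0}=1$ and $N_{k+1}=|F|$, there is $i\leq k$ with $N_{i+1}/N_{i}\geq|F|^{1/(k+1)}$.
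Let $t$ attain $N_{i+1}$.
Among the $s\in F$ with $|s\sd t|<2^{i+1}$ choose a maximal set $G$ with pairwise distances at least $2^{i}$.
Then $|G|\geq N_{i+1}/N_{i}$.

For $s\in F$ let $e_{s}(a)$ be $1$ if $A_{i+3}(a)$ meets $s\sd t$, and $0$ otherwise.
Let $s\neq s'$ be in $G$.
Then $e_{s}(a)\neq e_{s'}(a)$ if $A_{i+3}(a)$ meets $(s\sd t)\cup(s'\sd t)$ in exactly one point, and that point is in $s\sd s'$.
By pairwise independence this has probability at least $2^{i}2^{-i-3}(1-2^{i+2}2^{-i-3})=1/16$.
Put
\[
g_{s}(a_{1},\ldots,a_{v},b_{1},\ldots,b_{v})=\sum_{j}b_{j}e_{s}(a_{j})\bmod2\qquad(b_{j}\in\{0,1\}).
\]
The correlation of $g_{s}$ and $g_{s'}$ is at most $(15/16)^{v}$, which is at most $1/(2n^{2})$ for some $v=O(k)$.

Let $K=\lceil(\log|F|)^{1/4}\rceil\leq n$.
Use the polynomial design with $u=v(4k+1)$ and a prime $q$ between $u$ and $2u$.
Then $2^{o}\leq K$, and $6K2^{o}<\log|F|/(k+1)\leq\log|G|$.
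So Proposition \ref{prp:trevisan} applies to $\{g_{s}:s\in G\}$.
The seed $y$ has $O(k^{4})=O(\ell)$ bits, and $g_{s}(y_{j})$ is the parity of a definable short string.
Hence the sums, with $s$ ranging over all of $F$, form a family definable from the parameters $t,i,K$, and it covers $K$.
\eop

\subsection{Predicting from a window}

Let $\mathbf{H}$ denote Shannon entropy, and fix a bound $D$.
A \textit{$(u,w,\varepsilon)$-scheme} assigns to each seed $\sigma$ a list $W(\sigma)$ of $w$ members of $\{0,1\}^{u}$, its \textit{window}, so that the following holds.
For every family $(X_{a})_{a\in\{0,1\}^{u}}$ of random variables of joint entropy at most $D$,
\[
\mathbb{E}_{\sigma,a}\,\mathbf{H}(X_{a}\mid X_{W(\sigma)})\leq\varepsilon .
\]
Here $\sigma$ and $a$ are uniform and independent, and $X_{W}=(X_{b})_{b\in W}$.
The repeated use of designs in the next proof follows the condensers of Ta-Shma, Umans and Zuckerman \cite{TUZ}.

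\begin{lemma}\label{lem:window}
Let $D$ and $1/\varepsilon$ be powers of two of size $\ell^{O(1)}$.
There is a definable $(u,w,\varepsilon)$-scheme with seeds of $O(\ell)$ bits, in which each entry of the window is uniformly distributed, and
\begin{enumerate}
\item[(a)] $w=\ell^{O(1)}$ if $u=O(\sqrt{\ell})$,
\item[(b)] $w\leq2^{\sqrt{\ell}}$ if $u=O(\ell)$.
\end{enumerate}
\end{lemma}
\pf
Suppose we have a $(K,u,q,o)$-design, with $K$ a power of two, and an $(o,w',\varepsilon')$-scheme $W'$.
We construct a $(u,Kw',D/K+K\varepsilon')$-scheme.
Its seed is $(i,y,\sigma')$, where $i<K$.
For $j\neq i$ and $b\in\{0,1\}^{o}$ let $\varphi_{j}(b)$ be $y_{j}$ with the bits at the places where $f_{i}$ and $f_{j}$ agree overwritten by the first bits of $b$.
Let $\varphi_{i}(b)=0^{u}$.
The window $W$ lists $\varphi_{j}(b)$ for $j<K$ and $b\in W'(\sigma')$.

Given $i$, the maps $\varphi_{j}$ do not depend on the bits read by $y_{i}$.
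So we may take $y_{i}$ as the uniform point $a$.
Now
\[
\mathbf{H}(X_{y_{i}}\mid X_{W})\leq
\mathbf{H}(X_{y_{i}}\mid X_{y_{0}},\ldots,X_{y_{i-1}})+\sum_{j<i}\mathbf{H}(X_{y_{j}}\mid X_{\varphi_{j}(W'(\sigma'))}).
\]
By the chain rule the first term is at most $D/K$ on average over $i$.
Given $i$ and the bits of $y$ not read by $y_{i}$, the string $y_{j}$ is distributed as $\varphi_{j}(b)$ for uniform $b$.
So each term of the sum is at most $\varepsilon'$ on average, by the scheme $W'$ applied to $(X_{\varphi_{j}(b)})_{b}$.
This proves the bound.

We start from the $(o,2^{o},0)$-scheme which lists all of $\{0,1\}^{o}$.
For (a) apply the construction once, with $K=D/\varepsilon$ and the polynomial design for a prime $q=\Theta(\sqrt{\ell})$, $q\geq u$.
Then $o=O(1)$, and the seed has $O(\ell)$ bits.

For (b) let $t=\lfloor(\log\ell)/6\rfloor$.
Adding ignored bits, assume that $u=\Theta(\ell)$ and that $16^{t}$ divides $u$.
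Put
\[
u_{h}=u/16^{h},\qquad\varepsilon_{0}=\varepsilon,\qquad\varepsilon_{h+1}=\varepsilon_{h}^{2}/(4D),\qquad K_{h}=2D/\varepsilon_{h}.
\]
Then $D/K_{h}+K_{h}\varepsilon_{h+1}=\varepsilon_{h}$, $u_{t}=\Theta(\ell^{1/3})$, and $\sum_{h<t}\log K_{h}=O(\ell^{1/6}\log\ell)$.
For $h<t$ we need a $(K_{h},u_{h},64,u_{h+1})$-design.
Let $f_{j}=T_{h}j$, read in blocks of six bits, for a binary Toeplitz matrix $T_{h}$ with $6u_{h}$ rows and $\log K_{h}$ columns.
For random $T_{h}$ and $j\neq0$ the vector $T_{h}j$ is uniform.
So it has $u_{h}/16$ or more zero blocks with probability at most $(e/4)^{u_{h}/16}<1/K_{h}$, and a suitable $T_{h}$ exists.
The list of all the $T_{h}$ has $O(\ell)$ bits, and the least suitable list is definable.

Applying the construction for $h=t-1,\ldots,0$ we get a $(u,w,\varepsilon)$-scheme with $w=2^{u_{t}}\prod_{h}K_{h}\leq2^{\sqrt{\ell}}$.
Its seed has $\sum_{h}(64u_{h}+\log K_{h})=O(\ell)$ bits.
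An entry of the window is specified by numbers $j_{h}<K_{h}$ and a string of length $u_{t}$.
Each of its bits is found in logspace by following one position through the stages, until it is read from the seed or from that string, or is set to $0$.
So the scheme is definable.

Finally, in both cases add a uniform string $z\in\{0,1\}^{u}$ to the seed, and add $z$ bitwise to every entry.
The entries become uniform.
The bound persists, as is seen by considering the family $(X_{a\oplus z})_{a}$.
\eop

\subsection{Condensing a family}\label{subsec:end}

The next lemma is the central step.
A string is described by its restrictions to denser and denser sets of positions.
Each restriction is given by its difference from a definably chosen member of the family.

\begin{lemma}\label{lem:condense}
Let $c\geq1$ be a constant, and $F$ a definable family with $\log|F|\leq\ell^{c}$.
Then $\log|F|$ is available.
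\end{lemma}
\pf
Let $F\subset\mathcal{P}([n])$ be non-empty, $n=2^{k}$.
We prove the lemma first in the case (a) $k=\Theta(\sqrt{\ell})$, and then in the case (b) $k=\Theta(\ell)$.
Smaller $k$ are covered by padding.
Take the least powers of two $D\geq\ell^{c}$ and $1/\varepsilon\geq16(k+1)$, and the $(4k,w,\varepsilon)$-scheme from the corresponding case of Lemma \ref{lem:window}.
Let $R=2^{\rho}$ be least with
\[
R\geq16(k+1)w\ell^{c+3}.
\]
Then $\rho\leq k$.
We have $R=\ell^{O(1)}$ in case (a), and $R=2^{O(\sqrt{\ell})}$ in case (b).
So Lemma \ref{lem:short} in case (a), and case (a) in case (b), give the following.
\begin{quote}
$(*)$ If $G$ is a definable family of at most $2^{\ell^{O(1)}}$ strings of length $R^{O(1)}$, then $\log|G|$ is available.
\end{quote}
For $i\leq k$ put $S_{i}(\sigma)=\bigcup_{a\in W(\sigma)}A_{i}(a)$.
Then $S_{0}(\sigma)=[n]$, and $\Pr_{\sigma}[p\in S_{i}(\sigma)]\leq w2^{-i}$ for every $p$.
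Let $X$ be uniform in $F$.

\medskip\noindent{\bf (Prediction)}
There are functions $P_{i}$, not claimed to be definable, such that
\begin{equation}\label{eq:predict}
\Pr_{X,\sigma}\big[\,|X\sd P_{i}(\sigma,X\cap S_{i}(\sigma))|\geq2^{i}\,\big]\leq2\varepsilon .
\end{equation}
To see this apply the scheme to $X_{a}=X\cap A_{i}(a)$.
Let $X'$ be a conditionally independent copy of $X$, given $\sigma$ and $X\cap S_{i}(\sigma)$.
Since $1-p\leq-\log p$, we have
$\Pr[X_{a}\neq X'_{a}]\leq\mathbb{E}\,\mathbf{H}(X_{a}\mid X_{W(\sigma)})\leq\varepsilon$.
If $|X\sd X'|\geq2^{i}$, then $X_{a}\neq X'_{a}$ for at least half of the $a$ by (\ref{eq:hit}).
So $\Pr[|X\sd X'|\geq2^{i}]\leq2\varepsilon$.
Let $P_{i}$ choose the best value of $X'$ for each of its arguments.

\medskip\noindent{\bf (A first gain of bits)}
Let $\mathcal{T}$ consist of the longest $R$-sparse initial segments of the sets $(s\sd t)\cap S_{i}(\sigma)$, for all $s,t\in F$, $i\leq k$ and $\sigma$.
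If such a set is not $R$-sparse, the segment has at least $R$ elements.
We have $\log|\mathcal{T}|\leq2\ell^{c}+O(\ell)\leq\ell^{c+2}$.
By $(*)$ applied to the tables of the members of $\mathcal{T}$, we can quantify over $\ell_{1}$ bits for a definable $\ell_{1}$ with $\log|\mathcal{T}|\leq\ell_{1}\leq\ell^{c+2}$.
Let $h=\gamma(\ell_{1}+2)\leq\ell^{c+3}$.
We can now quantify over walks $\tau$ of length $h$.
Call $\tau$ \textit{good} if $B_{\rho}(\tau)$ meets every member of $\mathcal{T}$ with at least $R$ elements.
By (\ref{eq:walk}) a random $\tau$ is good with probability at least $3/4$.

\medskip\noindent{\bf (The code)}
Given seeds $\sigma_{0},\sigma_{1},\tau$, put for $i\leq k$ and $s\in F$
\begin{align*}
&S_{i}=S_{i}(\sigma_{i\bmod2}),\qquad S'_{i}=S_{i}\cap B_{\rho}(\tau),\\
&c_{i}(s)=\mbox{the least $t\in F$ with }t\cap S'_{i}=s\cap S'_{i},\\
&E_{i}(s)=(s\sd c_{i}(s))\cap S_{i}.
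\end{align*}
If $\tau$ is good, then $E_{i}(s)$ is $R$-sparse.
For otherwise $B_{\rho}(\tau)$ would meet it, and $s$ and $c_{i}(s)$ would differ on $S'_{i}$.
When all the $E_{i}(s)$ are $R$-sparse, the \textit{code} of $s$ is the list of their tables.
The codes, for all $s$ and all seeds, form a definable family of at most $2^{\ell^{O(1)}}$ strings of length $R^{O(1)}$.
By $(*)$ it remains to show that there are at least $|F|/2$ codes.

\medskip\noindent{\bf (Decoding)}
Put $Y_{k}(s)=\emptyset$, and $Y_{i}(s)=P_{i+1}(\sigma_{(i+1)\bmod2},s\cap S_{i+1})$ for $i<k$.
Call $s$ \textit{regular} if $s$ and $Y_{i}(s)$ agree on $S'_{i}$ for every $i\leq k$.
For fixed seeds, a regular $s$ is determined by the sets $E_{i}(s)$.
Indeed, suppose that $i=k$ or that $s\cap S_{i+1}$ is known.
Then we know in turn $Y_{i}(s)$, $s\cap S'_{i}$, $c_{i}(s)$, and from $E_{i}(s)$ also $s\cap S_{i}$.
At $i=0$ we have found $s$.

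Choose $X,\sigma_{0},\sigma_{1},\tau$ independently.
By (\ref{eq:predict}) the set $X\sd Y_{i}(X)$ has fewer than $2^{i+1}$ elements, except with probability $2\varepsilon$.
For $i=k$ this is trivial.
The set is independent of $S'_{i}$, because the two seeds alternate.
Each point lies in $S'_{i}$ with probability at most $w2^{-i}h/R$.
Hence $X$ fails to be regular with probability at most
\[
(k+1)(2\varepsilon+2wh/R)\leq1/4 .
\]
So with probability at least $1/2$, $\tau$ is good and $X$ is regular.
Therefore for some seeds $\tau$ is good and at least half of $F$ is regular.
These members have distinct codes.
\eop

\noindent
\textit{Proof} of Lemma \ref{lem:key}.\hspace{2mm}
\ref{lem:key}.\ref{key1}.
Let $L=\log|F|$.
The initial segments of $F$ are definable from a parameter, and one of them has $\min(|F|,2^{\ell^{4}})$ members.
By Lemma \ref{lem:condense} applied to it, we get $\ell_{1}\geq\max(\ell,\min(L,\ell^{4}))$ bits.
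Either $L\leq\ell_{1}$, or $k^{4}=O(\ell_{1})$ and Lemma \ref{lem:jump} applies with $\ell_{1}$ bits given.
In both cases we get $\ell_{2}\geq\ell_{1}$ bits with $L\leq\ell_{2}^{4}$.
Now Lemma \ref{lem:condense}, with $\ell_{2}$ bits given, shows that $L$ is available.

\medskip\noindent
\ref{lem:key}.\ref{key2}.
Choose $h=O(\ell)$ with $(k+1)2^{\ell}2^{-h/\gamma}\leq1/4$, and let $R=8h(k+1)$.
Given two walks $\tau_{0},\tau_{1}$ of length $h$, put $S_{i}=B_{i}(\tau_{i\bmod2})$ for $i\leq k$, and $S_{k+1}=\emptyset$.
Let $c_{i}(s)$ be the least member of $F$ agreeing with $s$ on $S_{i+1}$, and let $E_{i}(s)=(s\sd c_{i}(s))\cap S_{i}$.
The walks and the sets $E_{i}(s)$ determine $s\cap S_{k},\ldots,s\cap S_{0}=s$ in turn.

Fix $s$, and choose the walks at random.
By (\ref{eq:walk}), with probability at least $3/4$, for every $i\leq k$ the set $S_{i+1}$ meets every $s\sd t$ with $t\in F$ and $|s\sd t|\geq2^{i+1}$.
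In that case $|s\sd c_{i}(s)|<2^{i+1}$ for all $i$.
Now $c_{i}(s)$ is independent of $S_{i}$.
So conditionally on $|s\sd c_{i}(s)|<2^{i+1}$ the expectation of $|E_{i}(s)|$ is at most $2h$, and $|E_{i}(s)|>R$ has probability at most $1/(4(k+1))$.
Hence for some pair of walks all the $E_{i}(s)$ are $R$-sparse.
Assign to $s$ the least such pair, followed by the tables of the $E_{i}(s)$.
This is a definable short string which determines $s$.

This proves Lemma \ref{lem:key}, and with it Theorem \ref{th:numbering}.
\eop

\section{Predicatively computable functions on $\HF$}\label{sec:HF}

A node $v$ of a finite directed acyclic graph \textit{presents} the set $set(v)=\{set(v'):v\to v'\}$.
A \textit{presentation} of $\vec{x}\in\HF^{m}$ is such a graph on $[n]$, given by its adjacency matrix, with $m$ distinguished nodes presenting $\vec{x}$.
Its \textit{height} is the length of its longest path.
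Different nodes may present the same set, and nodes need not be reachable from the distinguished ones.

Our machine is the CRAM of Immerman \cite{Imm89,ImmBook}.
This is a parallel random access machine with one program, concurrent reads, priority writes, and words of $O(\log n)$ bits.
We use two facts from \cite{Imm89} on machines with polynomially many processors and cells.
A relation first-order definable with $<$ and $\BIT$ is computed in constant time.
Conversely, a configuration can be coded by relations on $[n]$, $n\geq2$, so that the initial configuration is first-order definable from the input, and each configuration from the preceding one, with $<$ and $\BIT$.

\begin{definition}
{\rm A function $f:\HF^{m}\to\HF$ is in \PAR{} if there are a CRAM and a constant $c$ as follows.
On every presentation of $\vec{x}$ with $n$ nodes and height $r$, the machine uses at most $(n+2)^{c}$ processors and cells, halts within $(r+2)^{c}$ steps, and outputs a presentation of $f(\vec{x})$ of height at most $(r+2)^{c}$.}
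\end{definition}

\begin{theorem}\label{th:main}
For $f:\HF^{m}\to\HF$ the following are equivalent.
\begin{enumerate}
\item\label{main1} $f$ is the restriction of a function $g(\vec{x}/-)\in\PCSF$.
\item\label{main2} $f$ is the restriction of a function $g(\vec{x}/-)\in\PCSF^{+}$, that is, of a function in \CRSF.
\item\label{main3} $f\in\PAR$.
\end{enumerate}
\end{theorem}

Clearly \ref{main1} implies \ref{main2}.
The next lemma, with no safe arguments, shows that \ref{main2} implies \ref{main3}.
It is a parallel form of \cite[Theorems 5.1, 5.7]{Arai}, and a finite counterpart of the circuit construction in \cite{circuits}.

\begin{lemma}\label{lem:upper}
For each $f(\vec{x}/\vec{a})\in\PCSF^{+}$ there are a CRAM and a polynomial $p$ as follows.
Let $G$ be a presentation of $\vec{x}$ with $n$ nodes and height $r$, and $H$ a presentation of $\vec{a}$ with $N$ nodes and height $R$.
The machine adds at most $p(n)$ nodes to $H$, leaving the children of the old nodes unchanged, and finds a node presenting $f(\vec{x}/\vec{a})$.
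The new height is at most $R+p(r)$.
The time is polynomial in $r+R$, and the number of processors and cells is polynomial in $n+N$.
\end{lemma}
\pf
By induction on the definition of $f$.
Note that the relation $set(v)=set(v')$ on $H$ is computed in $O(R+1)$ steps, by iterating the extensionality condition.

{\bf (Initial functions)}
For a projection to a normal argument add a copy of $G$.
The other initial functions need at most one new node.

{\bf (Separation)}
For all children $b$ of the node of $c$ in parallel, run the machine for $h$ on a private copy of $H$.
Record whether its result has a child, and discard the copy.
Add one node whose children are the $b$ selected.
This covers both separation schemes.

{\bf (Safe Composition)}
Run the machines for $\vec{r}$ on $G$ and the empty graph.
The disjoint union $G'$ of their outputs has size polynomial in $n$ and height polynomial in $r$.
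Run the machines for $\vec{t}$ one after another on $G$ and $H$.
Then run the machine for $h$ on $G'$ and the extended $H$.

{\bf (Predicative Set Recursion)}
Work in stages $j=0,\ldots,r$.
At stage $j$ treat in parallel the nodes $v$ of $G$ whose children have all been treated, and which have not been treated themselves.
On a private copy of $H$ add a node whose children are the results for the children of $v$, and run the machine for $h$ with $v$ as its first normal argument.
Then append the new nodes of all the copies to $H$, at disjoint addresses.
A stage adds at most $n(p_{h}(n)+1)$ nodes, and raises the height by at most $p_{h}(r)+1$.
Since $r<n$, the bounds follow.
\eop

\noindent
\textit{Proof} of Theorem \ref{th:main}.\hspace{2mm}
It remains to show that \ref{main3} implies \ref{main1}.
Let a machine and a constant $c$ witness $f\in\PAR$.
Put $T=\TC(\{x_{1},\ldots,x_{m},1\})$ and $r=\max(1,\rank(x_{1}),\ldots,\rank(x_{m}))$.
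These are \PCSF{} functions of $\vec{x}$, so they and the Cartesian powers of $T$ may be used as normal arguments.

Consider a fixed first-order operation on tuples of relations on $T$, with $\in$ and the parameters $\vec{x}$.
Code the tuple of relations by one set in a safe position.
The operation selects subsets of powers of $T$ by $\Delta_{0}$ conditions, so it is in \PCSF{} by Proposition \ref{prp:basic}.
By Proposition \ref{prp:basic}.\ref{basic4}, so is its iteration for $(r+2)^{O(1)}$ steps.

Start with $U=\{\emptyset\}$ and its trivial numbering.
Replace $U$ by $U'=\{t\in T:t\subset U\}$, and the numbering by that of Theorem \ref{th:numbering}.
After $r$ steps we have a numbering $(Z,<,\BIT,\iota)$ of $T$.
Identify $Z^{8}$ with $[n]$, where $n=|Z|^{8}\geq2$.
Draw an edge $\iota(t)\to\iota(s)$ whenever $s\in t\in T$, and distinguish the nodes $\iota(x_{i})$.
This is a presentation of $\vec{x}$ of height at most $r$, in which the unused nodes are isolated.
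It is first-order definable on $T$, together with $<$ and $\BIT$ on $[n]$.

Iterate the first-order step of the machine $(r+2)^{c}$ times, leaving a halting configuration unchanged.
We obtain a presentation $(V,E,v_{0})$ of $f(\vec{x})$ of height at most $(r+2)^{c}$, where $V$ is a subset of a power of $T$.
It is a \PCSF{} function of $\vec{x}$, and so may be used in normal positions.
By Proposition \ref{prp:basic} the function
\[
C(V,E/a)=\big\{\big\langle v,\{a'w:w\in V,\ \langle v,w\rangle\in E\}\big\rangle:v\in V\big\}
\]
is in \PCSF.
After $j$ iterations of $C$, starting from $\emptyset$, we have $a'v=set(v)$ for every $v$ from which all paths have length less than $j$.
So after $(r+2)^{c+1}$ iterations $a'v_{0}=f(\vec{x})$.
\eop

Call $f:\HF^{m}\to\HF$ \textit{polynomial time computable} if a Turing machine turns every presentation of $\vec{x}$ into one of $f(\vec{x})$ in polynomial time.
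The problem in \cite{Arai} asks whether these functions are in \PCSF.
Theorem \ref{th:main} shows what is missing.
The first item below is the kind of lower bound already obtainable from \cite{circuits}.

\begin{corollary}
\begin{enumerate}
\item
The parity of $|x|$ is polynomial time computable, but is not the restriction of a function in \PCSF.
\item
A function $f$ on $\HF$ is polynomial time computable iff there is $g\in\PCSF$ with $f(\vec{x})=g(\vec{x},|\TC(\{\vec{x}\})|/-)$ for all $\vec{x}\in\HF^{m}$.
\end{enumerate}
\end{corollary}
\pf
1. Present a subset of $V_{r}$ by the membership graph of $V_{r}$ and one more node, whose edges are the $n=|V_{r}|$ input bits.
A function in \PAR{} would compute their parity in time $(\log^{*}n)^{O(1)}$.
But with polynomially many processors this takes time $\Omega(\log n/\log\log n)$ \cite{BH}.

2. One direction follows from Lemma \ref{lem:upper}.
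For the other let $g(\vec{x},y)$ be $f(\vec{x})$ if $|\TC(\{\vec{x}\})|\leq\rank(y)$, and $\emptyset$ otherwise.
On a presentation of height $r$, a CRAM finds in $O(r+1)$ steps the rank of $y$, the nodes reachable from those of $\vec{x}$, and which nodes present equal sets.
It then picks up to $\rank(y)+1$ of the reachable nodes presenting different sets, one at a time.
If there are at most $\rank(y)\leq r$, it runs the Turing machine for $f$ on the resulting small graph.
So $g\in\PAR$.
\eop

\section{Separation with normal parameters}\label{sec:sep}

By Theorem \ref{th:main}, {\bf (Normal Separation)} adds no functions of normal arguments on $\HF$.
With a safe argument it does.
Let $\delta(b)=(\cup b)\setminus\{\emptyset\}$.
By Proposition \ref{prp:basic} there is $h(x/b)\in\PCSF$ which, for $x\in\omega$, is non-empty iff the iterate $\delta^{x}(b)$ is a singleton.

\begin{theorem}\label{th:sep}
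No function in \PCSF{} agrees on $\HF$ with
\[
f(x/c)=\{b\in c:h(x/b)\neq\emptyset\}.
\]
Hence $\PCSF\neq\PCSF^{+}$.
\end{theorem}
\pf
Let $n,m\geq1$, and let $\pi$ fix $0$ and exchange $1$ and $2$.
For $e<3$ put
\begin{align*}
&a_{-m}(e)=\{e+3\},\quad a_{j+1}(e)=\{a_{j}(e)\},\quad
b_{0}(e)=a_{0}(e),\quad b_{j+1}(e)=\{b_{j}(e),\emptyset\},\\
&t(e)=\{a_{n}(e),b_{n}(\pi e)\},\qquad c=\{t(0),t(1),t(2)\}.
\end{align*}
Then $\delta^{n}(t(e))=\{a_{0}(e),a_{0}(\pi e)\}$, so $f(n/c)=\{t(0)\}$.

The \textit{layers} are $c$, of depth $0$, and the sets $\{a_{j}(e):e<3\}$ for $-m\leq j\leq n$ and $\{b_{j}(e):e<3\}$ for $1\leq j\leq n$, of depth $n+1-j$.
They are disjoint sets of three \textit{nodes} each.
A node has one or two elements.
If its depth is $i\leq m$, its elements are nodes of depth $i+1$ and possibly $\emptyset$, and at least one of them is a node.

Let $\mathcal{U}_{0}=\{\emptyset\}$.
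Let $\mathcal{U}_{j+1}$ consist of the sets $A\cup B$, where $A$ is a union of layers of depth at most $j$, and $B\subset\mathcal{U}_{j}$.
The $\mathcal{U}_{j}$ are finite and increase with $j$.
We have $c\in\mathcal{U}_{1}$, and every set of rank $j$ is in $\mathcal{U}_{j}$.
A member of $\mathcal{U}_{j+1}$ with at most two elements includes no layer, and so is a subset of $\mathcal{U}_{j}$.
By induction on $j$ it follows that
\begin{equation}\label{eq:node}
\mbox{no node of depth $i$ is in $\mathcal{U}_{j}$ if $i+j\leq m$.}
\end{equation}

\noindent{\bf Claim}.
For each definition of a function $g\in\PCSF$ there is $n_{0}$ with the following property.
For all $\vec{x}$ in $\HF$ and all $j$ there are $j'$ and $m_{0}$ such that, if $n\geq n_{0}$ and $m\geq m_{0}$, then $g(\vec{x}/\vec{a})\in\mathcal{U}_{j'}$ for all $\vec{a}$ in $\mathcal{U}_{j}$.
\medskip

The Claim yields the theorem.
If $g$ agreed with $f$, take $x=n=n_{0}$.
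Then $\{t(0)\}\in\mathcal{U}_{j'}$, and so $t(0)\in\mathcal{U}_{j'}$, for a fixed $j'$ and all large $m$.
This contradicts (\ref{eq:node}).

We prove the Claim by induction on the definition.
Projections, $\emptyset$, pairs and the conditional are immediate.
For unions note that the union of a layer of depth $i\leq m$ consists of whole layers of depth $i+1$ and possibly $\emptyset$.
For {\bf (Safe Composition)} the values $\vec{r}(\vec{x}/-)$ are fixed sets in $\HF$, and we apply the induction hypothesis to $\vec{t}$ and then to the outer function.
For {\bf (Predicative Set Recursion)} use a side induction on $x$, and the fact that subsets of $\mathcal{U}_{j}$ belong to $\mathcal{U}_{j+1}$.
In these two cases $n_{0}$ is the maximum of the earlier bounds.

Consider {\bf (Safe Separation)}.
By Proposition \ref{prp:basic}.\ref{basic1} the function has the form $\{b\in d:\varphi(b,\vec{a})\}$, where $\varphi$ is $\Delta_{0}$, say of quantifier rank $k$.
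Let $n>7^{k}$, $m>2j+k$ and $d,\vec{a}\in\mathcal{U}_{j}$.
It suffices to show that $\varphi(b,\vec{a})$ is constant on each layer of depth less than $j$, for then the value is again in $\mathcal{U}_{j}$.

Let $\Gamma$ be the structure of the nodes of depth at most $j+k$, with $\in$ and a unary predicate for each layer.
The bounded quantifiers of $\varphi(b,\vec{a})$ reach only members of $\mathcal{U}_{j}\cup\Gamma$.
By (\ref{eq:node}) this union is disjoint, and whether a node of $\Gamma$ belongs to, or contains, a given member of $\mathcal{U}_{j}$ depends only on its layer.
Replace quantification over $\mathcal{U}_{j}$ by finite disjunctions and conjunctions.
Then $\varphi(b,\vec{a})$ becomes a formula $\psi(b)$ over $\Gamma$ of quantifier rank at most $k$.
By Gaifman's theorem \cite{Gaifman}, the truth of $\psi(b)$ in $\Gamma$ depends only on the isomorphism type of the neighbourhood of $b$ of radius $7^{k}$.

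In the membership graph of all the nodes, those with $e=0$ form a cycle of length $2n+2$ with a path attached.
Those with $e=1,2$ form a double cover of this graph which respects the layers.
Since $n>7^{k}$, two nodes in the same layer have isomorphic neighbourhoods of radius $7^{k}$.
This remains true in $\Gamma$, which is a union of layers.
So $\psi$ is constant on each layer.
\eop

\noindent
{\bf Remarks}.
\begin{enumerate}
\item
It is essential in the definition of \PAR{} that presentations may have unused nodes.
If only fully collapsed graphs with all nodes reachable were admitted, the parity of $|\TC(x)|$ could be read off from $n$.
But this parity is not in \PCSF.
Apply the lower bound of \cite{BH} to $x=\{V_{r}\}\cup y$ with $y\subset V_{r+1}\setminus(V_{r}\cup\{V_{r}\})$, for which $|\TC(x)|=|V_{r}|+1+|y|$.
For the same reason the injection in a numbering cannot in general be made onto an initial segment.
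\item
Theorem \ref{th:main} concerns functions of normal arguments on $\HF$.
By Theorem \ref{th:sep}, a machine characterization which keeps track of safe arguments would have to distinguish \PCSF{} from $\PCSF^{+}$.
We have not given one.
\end{enumerate}

\end{document}
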